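\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\newcommand{\pbp}{PBPO$^{+}$}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Par}{\mathbf{Par}(\CC)}
\newcommand{\Graph}{\mathbf{Graph}}
\newcommand{\SGraph}{\mathbf{SimpleGraph}}
\newcommand{\TRel}{\mathbf{Rel}_3}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\rmono}{\hookrightarrow}
\newcommand{\strong}{\rightsquigarrow}
\newcommand{\parto}{\rightharpoonup}
\newcommand{\step}[2]{{\Rightarrow_{#1}^{#2}}}
\newcommand{\pstep}[1]{{\Rightarrow_{\mathrm{PBPO}^{+}}^{#1}}}

\begin{document}

\title{\pbp{} as a Unifying Theory for Quasitoposes:\\ Beyond Regular Monic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{\pbp{} Beyond Regular Monic Matching}
\institute{}
\maketitle

\begin{abstract}
Overbeek, Endrullis and Rosset proved that in a quasitopos, every PBPO, SqPO, AGREE or left-linear DPO rule is modeled by one \pbp{} rule, provided that matches are regular monomorphisms. We show that one rule suffices for \emph{all} monic matches, and we add SPO and cospan SqPO to the list, which settles a conjecture and a question of theirs. For arbitrary matches, one rule per regular quotient of the pattern suffices, and this bound is attained. For DPO rules that are not left-linear, their encoding remains complete exactly in the rm-adhesive quasitoposes. A different encoding works for binary relations, but for ternary relations no set of \pbp{} rules suffices.
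\end{abstract}

\section{Introduction}

Suppose that a pattern $P$ is to be matched in a simple graph $G$, where
\[
P \;=\; \begin{tikzcd}[column sep=4mm] x & y \end{tikzcd}
\qquad\text{and}\qquad
G \;=\; \begin{tikzcd}[column sep=6mm] 1 \arrow[r] & 2 \arrow[r] & 3 \end{tikzcd}.
\]
There are nine matches. Six of them are monic, but only the two with image $\{1,3\}$ are \emph{regular} monic, because a regular mono has to reflect edges. The gap is wider for fuzzy graphs. There a monic match may raise labels, which is how a pattern expresses a wildcard, whereas a regular monic match must preserve them.

The \pbp{} approach of Overbeek, Endrullis and Rosset~\cite{oer} was proposed as a common generalization of the algebraic rewriting formalisms. Their main theorem~\cite[Theorem~73]{oer} (see also~\cite{thesis,termination}) states that in any quasitopos, \emph{if matches are regular monic}, every rule of PBPO~\cite{pbpo}, SqPO~\cite{sqpo}, AGREE~\cite{agree} or DPO~\cite{dpo} has the same rewrite relation as some \pbp{} rule. For DPO, the left leg of the rule must be a regular mono as well. They conjecture that SPO~\cite{spo} can be added~\cite[Remark~27]{oer}, and ask about cospan SqPO~\cite[Section~7.1]{oer}. Other matches are treated only for PBPO, with one rule for every epimorphism out of the pattern through which its typing factors. Even for monic matches and a one-node fuzzy pattern, this can be a continuum of rules.

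Ideally, the theorem would hold without any condition on matches or rules. We prove that this is false, and we determine what holds instead.

After the preliminaries (Section~\ref{sec:prelim}), we show in Section~\ref{sec:generic} that every object $L$ of a quasitopos has a \emph{generic monic match}, from which every mono out of $L$ is obtained by a unique pullback. As a first application, we prove the determinism conjecture of~\cite[Section~5.2]{oer} for all quasitoposes.

In Section~\ref{sec:monic}, we obtain \pbp{} rules by evaluating other formalisms at the generic match. This gives the main result (Theorem~\ref{thm:main}): \emph{in any quasitopos, under monic matching, every PBPO, SqPO, SPO, cospan SqPO or left-linear DPO rule is modeled by a single \pbp{} rule.} The same holds under regular monic matching, and in that case our SPO encoding is the conjectured one. AGREE does not appear, since its matches are regular monic by definition and are therefore all covered by~\cite{oer}.

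Section~\ref{sec:arbitrary} drops all conditions on matches. One rule for each regular quotient of the pattern then suffices (Theorem~\ref{thm:arbitrary}). For an edgeless graph with $n$ nodes this number is the Bell number $B_n$, and for each of the five formalisms we give a rule that needs $B_n$ \pbp{} rules (Theorem~\ref{thm:bell}). So ``monic'' cannot be deleted from the main result.

Section~\ref{sec:nonlinear} drops left-linearity from DPO. The encoding of~\cite{oer} extends to all rules if and only if the quasitopos is rm-adhesive (Theorem~\ref{thm:rmadhesive}). Simple graphs are not rm-adhesive, but admit another encoding. For ternary relations, there is a finite DPO rule that no set of \pbp{} rules models (Theorem~\ref{thm:ternary}). Related work is discussed in Section~\ref{sec:discussion}.

\section{Preliminaries}
\label{sec:prelim}

We write $\mono$ for monos and $\rmono$ for regular monos. A \emph{bimorphism} is a morphism that is monic and epic. For $f : A \to B$, the pullback functor $\CC/B \to \CC/A$ is $f^*$, and we denote an object of a slice by its domain when no confusion arises. By \emph{pasting} we mean the composition and cancellation laws for pullbacks and for pushouts.

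\subsection{Quasitoposes}

A \emph{quasitopos} is a locally cartesian closed category with finite limits, finite colimits and a classifier $\Omega$ for regular subobjects. Throughout, $\CC$ is a quasitopos. Examples are all toposes, among them the category $\Graph$ of unlabeled directed multigraphs; the category $\SGraph$ of sets with a binary relation~\cite{jls}; and fuzzy graphs over a complete Heyting algebra~\cite{fuzzy}.

The following facts are standard. Items 1--5 are found in~\cite{wyler,elephant,jls} and in the summaries of~\cite{oer,termination,bhk}. For items 6 and 7, see~\cite[Sections A1.4 and A2.6]{elephant}.

\begin{proposition}[Properties of Quasitoposes]
\label{prop:qt}
\begin{enumerate}
\item Every $f^*$ has a right adjoint $\Pi_f$. Hence finite colimits, epis and regular epis are stable under pullback.
\item Regular monos compose and are stable under pullback and pushout. If $gf$ is a regular mono, so is $f$. Pushouts along regular monos are pullbacks.
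\item Every morphism has an (epi, regular mono)-factorization and a (regular epi, mono)-factorization, each unique up to isomorphism. We call the regular mono of the former the \emph{regular image}.
\item Every slice $\CC/X$ is a quasitopos. Its pullbacks, monos and regular monos are those of $\CC$.
\item There are a pullback-preserving functor $T$ and natural regular monos $\eta_Y : Y \rmono T(Y)$ such that for all $p : P \rmono X$ and $k : P \to Y$, there is a unique $\varphi(p,k) : X \to T(Y)$ for which $(p,k)$ is a pullback of $\varphi(p,k)$ and $\eta_Y$. Moreover, $T(f) = \varphi(\eta,f)$. We put $\overline{p} = \varphi(p,1_P)$.
\item Subobjects have binary unions, and these are stable under pullback. For subobjects $A,B$ of $X$, the pullback square formed by $A \cap B$, $A$, $B$ and $X$ is a pushout iff $A \cup B = X$.
\item Every object $X$ has a bimorphism $j_X : X \to X^\sharp$ into a \emph{coarse} object, meaning that every morphism $A \to X^\sharp$ extends uniquely along every bimorphism $A \to B$. \qed
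\end{enumerate}
\end{proposition}

A \emph{partial map} $X \parto Y$ is an isomorphism class of spans $X \hookleftarrow P \to Y$. Partial maps compose by pullback and form a category $\Par$. By item~5, the inclusion $\CC \to \Par$ has the right adjoint $T$, so it preserves colimits. For $p : P \rmono X$, we write $p^\circ : X \parto P$ for the span $(p,1_P)$. It is a split epi, since $p^\circ p = 1_P$.

Given $K \xrightarrow{l} L \xrightarrow{m} G$, a pullback square $ml = gu$ with $g : D \to G$ is a \emph{final pullback complement} (FPC) of $(l,m)$ if $m^*$ induces a bijection $\Hom_{\CC/G}(X,D) \to \Hom_{\CC/L}(m^*X,K)$ for every $X$. So an FPC exists iff the counit $m^*\Pi_m K \to K$ is invertible, and then $D = \Pi_m K$~\cite{dt,sqpo}.

\subsection{Rules, Matches and Steps}

\begin{definition}[Strong Morphism]
Let $m : L \to G$ and $m' : L \to G'$. A morphism $f : G \to G'$ is \emph{strong}, written $f : m \strong m'$, if $fm = m'$ and $(1_L,m)$ is a pullback of $m'$ and $f$.
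\end{definition}

We use four immediate facts. Strong morphisms compose. If $fm = m'$, and $g : m' \strong m''$ and $gf : m \strong m''$, then $f : m \strong m'$. Every mono $f$ is strong from $m$ to $fm$. Finally, if $m$ is a regular mono, then $\overline{m}$ is the only strong morphism $m \strong \eta_L$.

\begin{definition}[\pbp{} Rewriting~\cite{oer}]
A \emph{\pbp{} rule} is a diagram as on the left:
\[
\begin{tikzcd}
L \arrow[d,"t_L"'] & K \arrow[l,"l"'] \arrow[d,"t_K"] \arrow[r,"r"] \arrow[ld,phantom,"\mathrm{PB}"] & R \\
L' & K' \arrow[l,"l'"] &
\end{tikzcd}
\qquad\quad
\begin{tikzcd}
L \arrow[d,"m"'] & K \arrow[l,"l"'] \arrow[d,"u"] \arrow[r,"r"] \arrow[rd,phantom,"\mathrm{PO}"] & R \arrow[d] \\
G_L \arrow[d,"\alpha"'] & G_K \arrow[l,"g"'] \arrow[d,"u'"] \arrow[r] \arrow[ld,phantom,"\mathrm{PB}"] & G_R \\
L' & K' \arrow[l,"l'"] &
\end{tikzcd}
\]
A \emph{step} from $G_L$ to $G_R$ at the match $m$ is a diagram as on the right, in which $\alpha : m \strong t_L$, and $u$ is induced by $ml$ and $t_K$.
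\end{definition}

In every step, $u' : u \strong t_K$~\cite[Lemma~15]{oer}. If $t_L$ is monic, then so is $m$.

\begin{definition}[Other Formalisms]
In each case, $m : L \to G_L$ is the match.
\begin{description}
\item[PBPO~\cite{pbpo}.] Rules and steps are as above, except that the square of the rule need only commute, and $\alpha$ need only satisfy $\alpha m = t_L$. (A PBPO rule also carries a type $R'$ for $R$. It has no influence on $G_R$, and we omit it.)
\item[SqPO~\cite{sqpo}.] A rule is a span $L \xleftarrow{l} K \xrightarrow{r} R$. A step is an FPC $K \xrightarrow{u} G_K \xrightarrow{g} G_L$ of $(l,m)$, followed by a pushout $G_R$ of $u$ and $r$.
\item[SPO~\cite{spo}.] A rule is a partial map $r l^\circ : L \parto R$. A step is a pushout $G_R$ of the rule and the total morphism $m$ in $\Par$.
\item[Cospan SqPO~\cite{mantz}.] A rule is a cospan $L \xrightarrow{a} I \xleftarrow{s} R$. A step is a pushout $G_L \xrightarrow{h} V \xleftarrow{n} I$ of $m$ and $a$, followed by an FPC $R \to G_R \to V$ of $(s,n)$.
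\item[DPO~\cite{dpo}.] A \emph{DPO diagram} for a span $L \xleftarrow{l} K \xrightarrow{r} R$ is a pushout square $ml = gu$, together with a pushout $G_R$ of $u$ and $r$. It is \emph{natural}~\cite{relabel} if the first square is also a pullback. Until Section~\ref{sec:nonlinear}, a DPO rule is a span with $l$ monic, and a DPO step is a natural DPO diagram.
\end{description}
\end{definition}

If $l$ is regular, as is assumed in~\cite{oer}, then every DPO diagram is natural. So our notion of DPO includes the one used there. It also includes, for instance, the deletion of an edge from a simple graph, for which $l$ is not regular.

We write $\step{\FF}{\rho,m}$ for the relation given by the steps of an $\FF$ rule $\rho$ at $m$, and $\step{\FF}{\rho}$ for its union over all $m$.

\begin{definition}[Modeling]
A \pbp{} rule $\tau$ \emph{models $\rho$ under monic matching} if it has the same pattern $L$, all its steps have monic matches, and $\step{\FF}{\rho,m} = \pstep{\tau,m}$ for every mono $m$ out of $L$. Modeling \emph{under regular monic matching} is defined likewise. A collection $S$ of \pbp{} rules \emph{models} $\rho$ if $\step{\FF}{\rho} = \bigcup_{\tau \in S} \pstep{\tau}$.
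\end{definition}

\section{Generic Matches}
\label{sec:generic}

Only a regular mono can have a strong morphism to $\eta_L : L \rmono T(L)$. This is where the hypothesis of~\cite{oer} comes from. The remedy is to make $L$ coarse before applying $T$.

\begin{definition}[Generic Match]
Let $U(L) = T(L^\sharp)$. The \emph{generic match} of $L$ is the mono $\gamma_L = \eta_{L^\sharp} j_L : L \mono U(L)$. For $a : L \to I$, let $U(a) = T(a^\sharp)$, where $a^\sharp j_L = j_I a$. Note that $U(a)\gamma_L = \gamma_I a$.
\end{definition}

\begin{example}
In $\SGraph$, $U(L)$ is the complete graph, with loops, on the nodes of $L$ and one further node $\star$. For a fuzzy set $L$, it is $L \uplus \{\star\}$ with all labels set to $\top$. In a topos, $U(L) = T(L)$.
\end{example}

\begin{lemma}
\label{lem:dense}
If $b$ is epic and $kb$ is monic, then $k$ is monic.
\end{lemma}
\begin{proof}
Let $kx = ky$. Pull $b$ back along $x$ to obtain an epi $d_1$, and along $yd_1$ to obtain an epi $d_2$. For $d = d_1d_2$ we have $xd = bx'$ and $yd = by'$ for some $x',y'$. Then $kbx' = kby'$, so $x' = y'$. Hence $xd = yd$ and $x = y$. \qed
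\end{proof}

\begin{lemma}
\label{lem:criterion}
Let $m : L \to G$ and $\theta = \varphi(p,k) : G \to U(L)$ satisfy $\theta m = \gamma_L$, and let $b$ be the induced morphism with $pb = m$ and $kb = j_L$. Then $\theta : m \strong \gamma_L$ iff $b$ is epic.
\end{lemma}
\begin{proof}
By pasting, $\theta$ is strong iff $k : b \strong j_L$. If this holds, then $b$ is a pullback of the epi $j_L$. Conversely, if $b$ is epic, then $k$ is monic by Lemma~\ref{lem:dense}, and hence strong. \qed
\end{proof}

\begin{theorem}[Genericity]
\label{thm:generic}
For every mono $m : L \mono G$ there is exactly one strong morphism $\chi_m : m \strong \gamma_L$.
\end{theorem}
\begin{proof}
Factor $m = pb$ with $b$ epic and $p$ regular monic. Then $b$ is a bimorphism, so there is a unique $k$ with $kb = j_L$. By Lemma~\ref{lem:criterion}, $\chi_m = \varphi(p,k)$ is strong. By the same lemma, every strong morphism $m \strong \gamma_L$ arises in this way from an (epi, regular mono)-factorization of $m$. These are unique up to isomorphism. \qed
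\end{proof}

It follows that $\chi_{m'} f = \chi_m$ for every strong morphism $f : m \strong m'$ between monos. The next three lemmas relate genericity to FPCs, pushouts and regularity.

\begin{lemma}
\label{lem:fpc}
If $m : L \mono G$ is monic, then every $l : K \to L$ has an FPC with $m$. For every $f : m \strong m'$, the pullback along $f$ of an FPC of $(l,m')$ is an FPC of $(l,m)$.
\end{lemma}
\begin{proof}
As $m$ is monic, the left adjoint of $m^*$, which is composition with $m$, is full and faithful. Hence so is the right adjoint $\Pi_m$, and its counit is invertible.

Let $D \to G'$ be an FPC of $(l,m')$. Because $f$ is strong, pulling back along $f$ leaves $L$ and $K$ unchanged, and $m^*X \cong m'^*X$ for $X$ over $G$. Thus
\[
\Hom_{\CC/G}(X,f^*D) \cong \Hom_{\CC/G'}(X,D) \cong \Hom_{\CC/L}(m^*X,K),
\]
and the composite bijection is induced by $m^*$. \qed
\end{proof}

\begin{lemma}
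\label{lem:po}
Let $G \xrightarrow{h} V \xleftarrow{n} I$ be a pushout of $m : L \mono G$ and $a : L \to I$. Then $n$ is monic and $\chi_n h = U(a)\chi_m$.
\end{lemma}
\begin{proof}
Since $U(a)\chi_m m = \gamma_I a$, there is a $\theta : V \to U(I)$ with $\theta n = \gamma_I$ and $\theta h = U(a)\chi_m$. The first equation shows that $n$ is monic.

Let $Q \rmono V$ be the pullback of $I^\sharp \rmono U(I)$ along $\theta$, and pull the pushout back along $Q \rmono V$. The corners $I$ and $L$ are unchanged, because $n$ factors through $Q$. The corner $G$ becomes $\chi_m^* U(a)^* I^\sharp = \chi_m^* L^\sharp$, and $L \to \chi_m^*L^\sharp$ is epic by Lemma~\ref{lem:criterion}. So $I \to Q$ is a pushout of an epi. By Lemma~\ref{lem:criterion} again, $\theta$ is strong, so $\theta = \chi_n$. \qed
\end{proof}

\begin{lemma}
\label{lem:iota}
The morphism $\iota = T(j_L) : T(L) \to U(L)$ is monic, and $\iota\eta_L = \gamma_L$. A mono $m$ is regular iff $\chi_m$ factors through $\iota$, and then $\chi_m = \iota\overline{m}$.
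\end{lemma}
\begin{proof}
$T$ preserves pullbacks, hence monos, and the equation is naturality of $\eta$. If $m$ is regular, then $\iota\overline{m}$ is strong and so equals $\chi_m$. If $\chi_m = \iota y$, then $ym = \eta_L$, so $m$ is regular. \qed
\end{proof}

A regular mono $x : L \rmono L''$ is a \emph{restricted classifier} if $\overline{x}$ is monic. At the end of~\cite[Section~5.2]{oer}, the following is conjectured for some categories, and it is asked for which.

\begin{corollary}[Determinism]
Let a \pbp{} rule in a quasitopos have $t_L = fx$, with $x$ a restricted classifier and $f$ a bimorphism. Then each match $m$ admits at most one $\alpha : m \strong t_L$. Hence $m$ determines $G_R$ up to isomorphism.
\end{corollary}
\begin{proof}
The mono $f$ is strong, so $\chi_{t_L} f = \chi_x = \iota\overline{x}$, which is monic. By Lemma~\ref{lem:dense}, $\chi_{t_L}$ is monic. Every $\alpha : m \strong t_L$ satisfies $\chi_{t_L}\alpha = \chi_m$. \qed
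\end{proof}

\section{\pbp{} as a Unifying Theory under Monic Matching}
\label{sec:monic}

We treat the formalisms one at a time, and collect the results in Theorem~\ref{thm:main}. One construction is needed twice. Let $\rho$ be a \pbp{} rule, and let $t_L$ factor as $L \xrightarrow{t} L'' \xrightarrow{c} L'$. We write $c^*\rho$ for the rule that has the top span of $\rho$, the typing $t$, and the lower leg $c^*K' \to L''$. Its square is a pullback by pasting. Also by pasting, whenever $\beta m = t$,
\begin{equation}
\label{eq:retype}
\text{$(c^*\rho,m,\beta)$ and $(\rho,m,c\beta)$ yield the same $G_K$, $u$ and $G_R$.}
\end{equation}

\subsection{\pbp{} Models PBPO}

\begin{proposition}
\label{prop:pbpo}
Every PBPO rule $\rho$ is modeled by a \pbp{} rule under monic matching.
\end{proposition}
\begin{proof}
We may assume that the square of $\rho$ is a pullback. Otherwise, replace $K$ by $\hat K = L \times_{L'} K'$ and $R$ by $R +_K \hat K$. Every $u$ factors through $K \to \hat K$, so by pasting no result changes.

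Let $t : (L,t_L) \mono (L'',c)$ be the generic match of $(L,t_L)$ in the quasitopos $\CC/L'$. We claim that $c^*\rho$ models $\rho$. If $m$ is monic and $\alpha m = t_L$, then $m : (L,t_L) \to (G_L,\alpha)$ is a mono of $\CC/L'$. Theorem~\ref{thm:generic} gives a $\beta : m \strong t$ with $c\beta = \alpha$. Conversely, if $\beta : m \strong t$, then $m$ is monic and $(c\beta)m = t_L$. By~\eqref{eq:retype}, the results agree in both directions. \qed
\end{proof}

\subsection{\pbp{} Models SqPO and SPO}

\begin{proposition}
\label{prop:sqpo}
An SqPO rule $L \xleftarrow{l} K \xrightarrow{r} R$ is modeled under monic matching by the \pbp{} rule with the same top span, whose square is the FPC of $(l,\gamma_L)$.
\end{proposition}
\begin{proof}
For $m$ monic, $\alpha = \chi_m$ is the only strong morphism to $\gamma_L$. By Lemma~\ref{lem:fpc}, the resulting $K \xrightarrow{u} G_K \xrightarrow{g} G_L$ is an FPC of $(l,m)$. Both formalisms then take the pushout of $u$ and $r$. \qed
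\end{proof}

\begin{proposition}
\label{prop:spo}
At every monic match, the SPO rule $rl^\circ$ and the SqPO rule $(l,r)$ have the same results.
\end{proposition}
\begin{proof}
Let $ml = gu$ be the FPC. The functor $\Pi_m$ preserves equalizers and the terminal object, and $l$ is regular monic, so $g$ is regular monic. As the square is a pullback, $g^\circ m = u l^\circ$ in $\Par$. We show that this is a pushout of $m$ and $l^\circ$.

Let $y : G_L \parto X$ and $x : K \parto X$ satisfy $ym = xl^\circ$, and let $E \rmono G_L$ be the domain of $y$. Then $m^*E \leq K$, so $E \leq \Pi_m K = G_K$. Hence $y = zg^\circ$ for some $z$, which is unique because $g^\circ$ is epic. From $zul^\circ = zg^\circ m = xl^\circ$ we get $zu = x$, as required.

The pushout of $u$ and $r$ in $\CC$ is also a pushout in $\Par$. Pasting the two squares gives a pushout of $m$ and $rl^\circ$. \qed
\end{proof}

\subsection{\pbp{} Models Cospan SqPO}

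A cospan rule first glues and then clones or deletes, which is the opposite of the order used by \pbp{}. Stability of pushouts allows the two phases to be exchanged.

\begin{proposition}
\label{prop:cospan}
Every cospan SqPO rule $L \xrightarrow{a} I \xleftarrow{s} R$ is modeled by a \pbp{} rule under monic matching.
\end{proposition}
\begin{proof}
Let $R \to R' \to U(I)$ be the FPC of $(s,\gamma_I)$, and let $L \xleftarrow{l} K \xrightarrow{r} R$ be the pullback of $a$ and $s$. Put
\[
L' = U(L), \qquad t_L = \gamma_L, \qquad K' = U(a)^*R'.
\]
Then $\gamma_L^*K' \cong (\gamma_I a)^*R' \cong a^*R = K$, so these data form a \pbp{} rule.

Let $m$ be monic, and let $G_L \xrightarrow{h} V \xleftarrow{n} I$ be the pushout of $m$ and $a$. By Lemma~\ref{lem:po}, $n$ is monic. By Lemma~\ref{lem:fpc}, the cospan step exists and has the result $H = \chi_n^*R'$. Pull the pushout back along $H \to V$. The corner $I$ becomes $R$, the corner $L$ becomes $K$, and by Lemma~\ref{lem:po} the corner $G_L$ becomes
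\[
(\chi_n h)^*R' \;=\; (U(a)\chi_m)^*R' \;\cong\; \chi_m^*K' \;=\; G_K.
\]
The induced morphisms out of $K$ are $r$ and $u$. So $H$ is the pushout of $r$ and $u$, which is the result of the unique \pbp{} step at $m$. \qed
\end{proof}

\subsection{\pbp{} Models DPO}

Fix a mono $l : K \mono L$. For a mono $m : L \mono G$, let $D_m = \Pi_m K$. This is a subobject of $G$, and $L \cap D_m = K$.

\begin{lemma}
\label{lem:gluing}
A square $ml = gu$ that is both a pushout and a pullback exists iff $L \cup D_m = G$. In that case it is the FPC of $(l,m)$.
\end{lemma}
\begin{proof}
If $L \cup D_m = G$, then the FPC is a pushout by Proposition~\ref{prop:qt}(6). Conversely, let such a square be given, with $g : D \to G$. By Lemma~\ref{lem:po}, $g$ is monic. We have $L \cap D = K$, so $D \leq D_m$. We also have $L \cup D = G$. Therefore $D_m = D_m \cap (L \cup D) = K \cup D = D$. \qed
\end{proof}

\begin{proposition}
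\label{prop:dpo}
Every DPO rule is modeled by a \pbp{} rule under monic matching.
\end{proposition}
\begin{proof}
Keep the top span. Let $K' = D_{\gamma_L}$, let $L' = L \cup K'$ as a subobject of $U(L)$, and let $t_L$, $t_K$ and $l'$ be the inclusions. Their square is a pullback.

The inclusion $L' \mono U(L)$ is strong. So for $m$ monic, an $\alpha : m \strong t_L$ exists iff $\chi_m$ factors through $L'$, that is, iff $\chi_m^*L' = G_L$. By Lemma~\ref{lem:fpc},
\[
\chi_m^*L' \;=\; \chi_m^*L \cup \chi_m^*K' \;=\; L \cup D_m .
\]
Thus $\alpha$ exists iff $L \cup D_m = G_L$, and then $G_K = \chi_m^*K' = D_m$. By Lemma~\ref{lem:gluing}, these are the condition and the complement of a DPO step. \qed
\end{proof}

\begin{theorem}[Main Theorem]
\label{thm:main}
Let $\CC$ be a quasitopos, and let $\FF$ be PBPO, SqPO, SPO, cospan SqPO or DPO. Every $\FF$ rule is modeled by a single \pbp{} rule under monic matching, and by a single \pbp{} rule under regular monic matching.
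\end{theorem}
\begin{proof}
The first claim is given by Propositions~\ref{prop:pbpo}, \ref{prop:sqpo}, \ref{prop:spo}, \ref{prop:cospan} and~\ref{prop:dpo}. Let $\tau$ be the rule obtained, whose typing $t_L$ is monic. Let $c : L'' \mono L'$ be the pullback of $\iota$ along $\chi_{t_L}$. Since $\gamma_L$ factors through $\iota$, we have $t_L = ct$ for some $t$. The strong morphisms $m \strong t$ correspond to those $\alpha : m \strong t_L$ that factor through $c$. Such an $\alpha$ factors through $c$ iff $\chi_{t_L}\alpha = \chi_m$ factors through $\iota$, and by Lemma~\ref{lem:iota} this holds iff $m$ is regular. By~\eqref{eq:retype}, $c^*\tau$ proves the second claim. \qed
\end{proof}

\begin{remark}[The SPO Conjecture]
For an SPO rule, $c = \iota$. By Lemma~\ref{lem:fpc}, the square of $c^*\tau$ is the FPC of $(l,\eta_L)$, which is $K \xrightarrow{\eta_K} T(K) \xrightarrow{T(l)} T(L)$ by~\cite[Theorem~1]{agree}. This is the rule conjectured in~\cite[Remark~27]{oer}.
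\end{remark}

\section{Arbitrary Matches}
\label{sec:arbitrary}

We now pass from single rules to collections. Their size is what matters, because a large enough class of rules models anything. Indeed, the rule with $t_L = 1_G$, with $K = K'$ initial and with $R = H$ rewrites $G$ to $H$, and up to isomorphism does nothing else.

\subsection{Quotient Rules}

A \emph{regular quotient} of $L$ is an isomorphism class of regular epis out of $L$. We will split each match into a regular quotient and a mono. For SPO this requires the following lemma (compare~\cite{hh}).

\begin{lemma}
\label{lem:par}
$\Par$ has all pushouts.
\end{lemma}
\begin{proof}
Finite coproducts are inherited from $\CC$, so it suffices to construct a coequalizer of $f,g : A \parto B$. For $v : V \rmono B$, let $f^{-1}V \rmono A$ be the domain of $v^\circ f$. Call $V$ \emph{balanced} if $f^{-1}V = g^{-1}V$.

We first show that there is a greatest balanced $V$. Let $M \rmono \Omega^B \times B$ be the membership relation. The regular subobjects $(1 \times f)^{-1}M$ and $(1 \times g)^{-1}M$ of $\Omega^B \times A$ are classified by two morphisms $\Omega^B \to \Omega^A$. Let $S$ be their equalizer, and let $E \rmono S \times B$ be the restriction of $M$. Then $(1 \times f)^{-1}E$ and $(1 \times g)^{-1}E$ are the same subobject $F$ of $S \times A$. Let $v : V \rmono B$ be the regular image of $E \to B$. The projection $F \to A$ factors as $F \to f^{-1}V \rmono A$, where the first morphism is a pullback of the epi $E \to V$. So $f^{-1}V$ is the regular image of $F \to A$. The same holds for $g^{-1}V$, so $V$ is balanced. If $V'$ is balanced, then its name $1 \to \Omega^B$ factors through $S$. Hence $V' \rmono B$ factors through $E \to B$, and $V' \leq V$.

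Let $w : W \rmono A$ be $f^{-1}V$. Then $v^\circ f = f_1w^\circ$ and $v^\circ g = g_1w^\circ$ for total morphisms $f_1,g_1 : W \to V$. Their coequalizer $q$ in $\CC$ is also one in $\Par$. The epi $qv^\circ$ satisfies $qv^\circ f = qv^\circ g$. If $yf = yg$, then the domain of $y$ is balanced, so $y = zv^\circ$ for some $z$. Canceling $w^\circ$ gives $zf_1 = zg_1$, so $z$ factors through $q$. Thus $qv^\circ$ is a coequalizer. \qed
\end{proof}

\begin{lemma}
\label{lem:quotient}
Let $\FF$ be as in Theorem~\ref{thm:main}, let $\rho$ be an $\FF$ rule with pattern $L$, and let $e : L \to L_e$ be a regular epi. Either $\rho$ has no step at any match $me$ with $m$ monic, or there is an $\FF$ rule $\rho_e$ with pattern $L_e$ such that $\step{\FF}{\rho,me} = \step{\FF}{\rho_e,m}$ for all monos $m$ out of $L_e$.
\end{lemma}
\begin{proof}
For PBPO, SqPO and DPO, we construct a left leg $K_e \to L_e$ and a morphism $k : K \to K_e$. We show that the left halves of the steps correspond, with the same $G_K$ and with $u = u_e k$, where $u_e : K_e \to G_K$ belongs to the step of $\rho_e$. Taking $R_e = R +_K K_e$, the results then agree by pasting.

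\emph{PBPO.} There is no step unless $t_L = t_e e$ for some $t_e$. In that case, $\alpha me = t_L$ iff $\alpha m = t_e$. Take the typing $t_e$, keep $l'$, and let $K_e = L_e \times_{L'} K'$, with $k$ induced by $el$ and $t_K$.

\emph{SqPO.} We have $\Pi_{me} \cong \Pi_m\Pi_e$, and the counit for $me$ is the composite
\[
e^*m^*\Pi_m\Pi_eK \longrightarrow e^*\Pi_eK \longrightarrow K .
\]
The first morphism is invertible by Lemma~\ref{lem:fpc}. So $(l,me)$ has an FPC iff $(l,e)$ has one, say $K \xrightarrow{k} K_e \to L_e$. It is then obtained by pasting this square with the FPC of $K_e \to L_e$ and $m$.

\emph{DPO.} Let $el = l_e k$ be the (regular epi, mono)-factorization. Given a step at $me$, the morphism $g$ is monic by Lemma~\ref{lem:po}. Pull the left square of the step back along $m$. As $m$ is monic, $L$ and $K$ are unchanged, and we obtain a square on $K$, $L$, $m^*G_K$ and $L_e$ that is a pushout and a pullback. Its side $K \to m^*G_K$ is a pullback of $e$, and its side $m^*G_K \to L_e$ is monic. So it is the square $el = l_e k$. Hence there is no step unless that square is a pushout and a pullback. If it is, then the remaining square on $K_e$, $L_e$, $G_K$ and $G_L$ is a pullback by construction and a pushout by pasting. Conversely, any such square for $(l_e,m)$ pastes with $el = l_ek$ to one for $(l,me)$.

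\emph{Cospan SqPO.} Let $L_e \xrightarrow{a_e} I_e \xleftarrow{e'} I$ be the pushout of $e$ and $a$. In the pushout of $me$ and $a$ we have $n = n'e'$, where $n'$ is the pushout of $m$ along $a_e$ and is monic by Lemma~\ref{lem:po}. As for SqPO, $(s,n)$ has an FPC iff $(s,e')$ has one, and its object is then $\Pi_{n'}\Pi_{e'}R$. Take $\rho_e = (L_e \to I_e \leftarrow \Pi_{e'}R)$.

\emph{SPO.} By Lemma~\ref{lem:par}, we can push $\rho$ out along $e$ to obtain $\rho_e : L_e \parto R_e$. The claim follows by pasting in $\Par$. \qed
\end{proof}

\begin{theorem}
\label{thm:arbitrary}
Let $\CC$ be a quasitopos, and let $\FF$ be as in Theorem~\ref{thm:main}. With arbitrary matches, every $\FF$ rule with pattern $L$ is modeled by a collection that contains at most one \pbp{} rule for each regular quotient of $L$.
\end{theorem}
\begin{proof}
Every match is a regular epi followed by a mono. Apply Theorem~\ref{thm:main} to each rule $\rho_e$ of Lemma~\ref{lem:quotient}. \qed
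\end{proof}

\begin{example}
A regular quotient of a simple graph is determined by a partition of its nodes. So a pattern with $n$ nodes needs at most $B_n$ rules, where the Bell number $B_n$ counts the partitions of an $n$-element set. By comparison, the edgeless pattern has $2^{n^2}$ epimorphisms that are the identity on nodes. Likewise, a finite fuzzy graph has finitely many regular quotients, however large the lattice of labels is.
\end{example}

\subsection{Optimality}

\begin{theorem}
\label{thm:bell}
Let $\FF$ be as in Theorem~\ref{thm:main} and $n \geq 1$. In $\Graph$ there is an $\FF$ rule whose pattern has $B_n$ regular quotients, and that is not modeled by fewer than $B_n$ \pbp{} rules.
\end{theorem}
\begin{proof}
Let $N$ be the edgeless graph on $\{1,\dots,n\}$, and obtain $N^+$ from $N$ by attaching $2^{i-1}$ loops to each node $i$. Each formalism has a rule whose step at $m : N \to G$ yields the pushout $N^+ +_N G$. For SqPO, SPO and DPO, take the span $N \leftarrow N \to N^+$. For PBPO, add terminal types to this span. For cospan SqPO, take $N \to N^+ \leftarrow N^+$.

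Take $G = N$. Every partition $\pi$ of $\{1,\dots,n\}$ is the kernel of some match. The result $H_\pi$ has one node with $\sum_{i \in X} 2^{i-1}$ loops for each block $X$ of $\pi$, and its other nodes have no incident edges. So the $B_n$ graphs $H_\pi$ remain pairwise non-isomorphic after their isolated nodes are removed.

It suffices to show that, up to isolated nodes, a \pbp{} rule has at most one result on $N$. In a step from $N$, the graphs $K$ and $G_K$ map to $N$ and are therefore edgeless. Since $u' : u \strong t_K$, the only node of $G_K$ over $t_K(k)$ is $u(k)$. So $u$ and $t_K$ have the same kernel $\sim$, and $G_K$ is the disjoint union of $K/{\sim}$ and a set of isolated nodes. Consequently $G_R$ is the disjoint union of $R +_K (K/{\sim})$ and a set of isolated nodes. The first summand depends on the rule only. \qed
\end{proof}

\section{Non-linear DPO}
\label{sec:nonlinear}

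In this section, a DPO rule is any span $\rho = (L \xleftarrow{l} K \xrightarrow{r} R)$. Pushout complements are then no longer unique: if $l$ merges two nodes, a step has to choose how to distribute the incident edges over them. Following Behr et al.~\cite{bhk}, we first consider the DPO diagrams in which $u$ is a regular mono, and we call these \emph{regular}. Corollary~\ref{cor:alldpo} deals with the others.

For a regular mono $t : K \rmono K'$, let $\rho[t]$ be the \pbp{} rule with top span $\rho$ and $t_K = t$, whose square is the pushout of $l$ and $t$. This square is a pullback, so the rule is well defined. For $l$ regular monic, $\rho[\eta_K]$ is the encoding of~\cite[Section~5.5]{oer}.

\begin{lemma}
\label{lem:sound}
The upper two squares of every step of $\rho[t]$ form a regular DPO diagram for $\rho$.
\end{lemma}
\begin{proof}
Pulling the square of the rule back along the strong morphism $\alpha$ gives the square $ml = gu$. So this square is a pushout, and $u$ is a pullback of $t$. \qed
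\end{proof}

We call $\rho[t]$ \emph{complete} if, conversely, every regular DPO diagram for $\rho$ is the upper part of a step of $\rho[t]$.

\subsection{Rm-Adhesive Quasitoposes}

Consider a commutative cube whose bottom face is a pushout along a regular mono, with vertical morphisms $A' \to A$, $B' \to B$, $C' \to C$ and $D' \to D$:
\begin{equation}
\label{eq:cube}
\text{bottom: }
\begin{tikzcd}[sep=6mm] A \arrow[r,hook] \arrow[d] & B \arrow[d] \\ C \arrow[r,hook] & D \end{tikzcd}
\qquad\quad
\text{top: }
\begin{tikzcd}[sep=6mm] A' \arrow[r,hook] \arrow[d] & B' \arrow[d] \\ C' \arrow[r] & D' \end{tikzcd}
\end{equation}
Assume that the two vertical faces at $A'$ are pullbacks. The category is \emph{rm-adhesive}~\cite{ls} if, in every such cube, the top face is a pushout iff the two vertical faces at $D$ are pullbacks. Toposes~\cite{toposadhesive} and fuzzy graphs over a complete Heyting algebra~\cite{fuzzy} are rm-adhesive, but $\SGraph$ is not~\cite{jls}. In a quasitopos, the ``if'' direction holds by stability, and so does half of the other direction.

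\begin{lemma}
\label{lem:half}
If the top face in~\eqref{eq:cube} is a pushout, then $C' \cong D' \times_D C$.
\end{lemma}
\begin{proof}
Pull the top face back along the mono $P = D' \times_D C \mono D'$. The corners $C'$ and $A'$ factor through $P$ and are unchanged. The bottom face is a pullback, so $B'$ becomes $B' \times_D C \cong B' \times_B A \cong A'$. Hence $P \cong C' +_{A'} A' \cong C'$. \qed
\end{proof}

\begin{theorem}
\label{thm:rmadhesive}
A quasitopos is rm-adhesive iff $\rho[\eta_K]$ is complete for every span $\rho$.
\end{theorem}
\begin{proof}
$\Longrightarrow$: Given a regular DPO diagram, its left pushout induces an $\alpha : G_L \to L'$ with $\alpha m = t_L$ and $\alpha g = l'\overline{u}$. Form the cube that has this pushout on top, the square of the rule at the bottom, and the vertical morphisms $1_K$, $\overline{u}$, $1_L$ and $\alpha$. The faces at the top copy of $K$ are pullbacks. By rm-adhesivity, so are the faces at $L'$. These say that $\alpha : m \strong t_L$ and that $G_K$ is the pullback of $\alpha$ and $l'$.

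$\Longleftarrow$: Let the top face in~\eqref{eq:cube} be a pushout. By Lemma~\ref{lem:half}, it remains to show that the comparison $f : B' \to B'' = D' \times_D B$ is invertible. Pulling the bottom face back along $D' \to D$, and using Lemma~\ref{lem:half}, shows that $D'$ is also the pushout of $C' \leftarrow A' \rmono B''$. The morphism $f$ commutes with the morphisms from $A'$ and with the morphisms $g' : B' \to D'$ and $g'' : B'' \to D'$. It is strong, because $A'$ is the preimage of $A$ in both $B'$ and $B''$.

The two pushouts give regular DPO diagrams for the span $C' \leftarrow A' \xrightarrow{1} A'$, at the same match $C' \to D'$. By completeness, there are $\alpha',\alpha'' : D' \to L'$ and $v' : B' \to T(A')$ and $v'' : B'' \to T(A')$ such that $(g',v')$ is a pullback of $(\alpha',l')$ and $(g'',v'')$ is a pullback of $(\alpha'',l')$. Both $v'$ and $v''f$ are strong morphisms to $\eta_{A'}$, so they are equal. Therefore
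\[
\alpha'g' \;=\; l'v' \;=\; l'v''f \;=\; \alpha''g''f \;=\; \alpha''g'.
\]
Moreover, $\alpha'$ and $\alpha''$ both restrict to $t_L$ on $C'$. Hence $\alpha' = \alpha''$. So $f$ is a morphism between two pullbacks of the same cospan, and it is invertible. \qed
\end{proof}

\subsection{Binary and Ternary Relations}

Outside the rm-adhesive case, a finer type than $T(K)$ may still record the choices made in a step.

\begin{proposition}
\label{prop:binary}
In $\SGraph$, every span $\rho$ has a complete rule $\rho[t]$. It is finite if $\rho$ is.
\end{proposition}
\begin{proof}
Obtain $K'$ from $K$ by adding a node $(X,Y)$ for every pair of sets of nodes of $K$. Add all edges between new nodes, including loops, an edge $k \to (X,Y)$ for each $k \in X$, and an edge $(X,Y) \to k$ for each $k \in Y$. The inclusion $t$ is regular.

Given a regular DPO diagram, regard $K$ as an induced subgraph of $G_K$, and let $Z$ be the set of the other nodes. Let $\beta : G_K \to K'$ fix $K$, and send $z \in Z$ to the pair consisting of its predecessors in $K$ and its successors in $K$. Then $\beta : u \strong t$. The induced $\alpha : G_L \to L'$, with $\alpha m = t_L$ and $\alpha g = l'\beta$, is strong by Lemma~\ref{lem:half}.

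It remains to show that $\langle g,\beta \rangle : G_K \to G_L \times_{L'} K'$ is invertible. The nodes of $G_L$ are those of $L$ together with $Z$, and $\alpha$ sends $Z$ to new nodes. So $\langle g,\beta \rangle$ is bijective on nodes. It also reflects edges. An edge between two nodes of $Z$ is reflected by $g$, and an edge with an endpoint in $K$ is reflected by $\beta$. \qed
\end{proof}

\begin{corollary}
\label{cor:alldpo}
Let $\rho$ be a span, and suppose that $\CC$ is rm-adhesive, or $\CC = \SGraph$, or $l$ is monic. Then the relation given by \emph{all} DPO diagrams for $\rho$ is modeled by a collection with one \pbp{} rule for each isomorphism class of epis out of $K$.
\end{corollary}
\begin{proof}
For an epi $q : K \to K_q$, obtain $\rho_q$ by pushing both legs of $\rho$ out along $q$. Every $u$ is an epi followed by a regular mono. So by pasting, the DPO diagrams for $\rho$ give the same relation as the regular DPO diagrams for the spans $\rho_q$. In the first two cases, apply Lemma~\ref{lem:sound} with Theorem~\ref{thm:rmadhesive} or Proposition~\ref{prop:binary}. In the third case, the left leg of $\rho_q$ is monic by Lemma~\ref{lem:po}. By Proposition~\ref{prop:qt}(2), its regular diagrams are its natural diagrams at regular monic matches, and Theorem~\ref{thm:main} applies. \qed
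\end{proof}

The hypotheses of the corollary cannot simply be omitted. Let $\TRel$ be the category of sets with a ternary relation and relation-preserving functions. Like $\SGraph$, it is a quasitopos by the glueing construction of~\cite{jls}, here applied to the pullback-preserving functor $X \mapsto X^3$ on sets. The underlying sets of its pullbacks and pushouts are computed as for sets, and its regular monos are the embeddings of induced substructures.

\begin{theorem}
\label{thm:ternary}
In $\TRel$, let $\rho$ be the span $\{x\} \leftarrow \{x_1,x_2\} \xrightarrow{1} \{x_1,x_2\}$, where all relations are empty. No set of \pbp{} rules generates a relation that contains all regular DPO steps of $\rho$. No finite set of finite rules does so even for finite structures.
\end{theorem}
\begin{proof}
Let $(A,<)$ be a well-ordered set with at least two elements, and define
\begin{align*}
G_A &= \{x\} \uplus A, && \text{with the triples } (x,a,b) \text{ for all } a,b \in A;\\
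H_A &= \{x_1,x_2\} \uplus A, && \text{with the triples } (x_1,a,b) \text{ for } a < b,\\
&&& \text{and } (x_2,a,b) \text{ for all } a,b \in A.
\end{align*}
Merging $x_1$ and $x_2$ in $H_A$ gives $G_A$, so there is a regular DPO step from $G_A$ to $H_A$. An automorphism of $H_A$ fixes $x_2$, the only element that begins a triple of the form $(y,a,a)$. It then fixes $x_1$, the only other element that begins a triple. So it restricts to an automorphism of the well-order $A$, and is the identity.

Suppose that some \pbp{} rule has a step from $G_A$ to $H_A$, and use the standard names for its components. The elements of $G_K$ are the pairs $(y,k) \in G_A \times K'$ with $\alpha(y) = l'(k)$. We claim that $G_K$ does not contain both $(a,k)$ and $(b,k)$ for distinct $a,b \in A$. If it does, then $\alpha(a) = \alpha(b)$. As $\alpha$ is strong, each element in the image of $m$ is alone in its $\alpha$-fiber, so $a$ and $b$ lie outside this image. The transposition $\sigma$ of $a$ and $b$ is therefore an automorphism of $G_A$ with $\sigma m = m$ and $\alpha\sigma = \alpha$. Hence $\sigma \times 1$ is an automorphism of $G_K$ that fixes the image of $u$ pointwise, and it induces an automorphism of the pushout $H_A$. The elements $(a,k)$ and $(b,k)$ lie outside the image of $u$, so they stay distinct in $H_A$, and they are exchanged. This is a contradiction.

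Thus every $k \in K'$ occurs in at most two pairs, one with $x$ and one with an element of $A$. It follows that
\[
|A| \;\leq\; |H_A| \;\leq\; |R| + 2\,|K'| .
\]
For any set of rules, we can choose $A$ so large that this fails for all of them. For a finite set of finite rules, a finite $A$ will do. \qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Related Work}

The use of partial map classifiers to define rewrite steps and FPCs is due to Corradini et al.~\cite{agree}. Applying the classifier in a slice is the idea of materialization~\cite{materialization}, which Overbeek et al.\ used to encode PBPO~\cite[Section~5.3]{oer}. Proposition~\ref{prop:pbpo} follows their argument, with the generic match in place of $\eta$. Coarse objects belong to the classical theory of quasitoposes~\cite{wyler,elephant}. Combining them with the classifier is what allows one rule to cover all the bimorphisms out of a pattern, which~\cite{oer} enumerates separately.

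That SPO and SqPO agree on conflict-free matches was shown, under other assumptions on the category, in~\cite[Proposition~13]{sqpo}. Our proof of Proposition~\ref{prop:spo} rests on the hereditary pushouts studied by Heindel~\cite{heindel}. Hayman and Heindel~\cite{hh} characterize the categories in which all partial maps have pushouts, and we claim no novelty for Lemma~\ref{lem:par}; its proof is included for completeness. Replacing arbitrary matches by injective matches of quotient rules goes back to Habel, M\"uller and Plump~\cite{hmp} for DPO on graphs, and natural DPO diagrams come from the relabeling approach of Habel and Plump~\cite{relabel}. Non-linear DPO in rm-adhesive categories was developed by Behr, Harmer and Krivine~\cite{bhk}.

\subsection{Limits of the Results}

The bound of Theorem~\ref{thm:arbitrary} is optimal in the worst case, but particular rules may need fewer \pbp{} rules. Theorem~\ref{thm:rmadhesive} decides when the canonical encoding of non-linear DPO is complete. We have not characterized the quasitoposes in which \emph{some} encoding exists: they include all rm-adhesive ones and $\SGraph$, and exclude $\TRel$. Finally, our results apply to lattice-labeled graphs when the lattice is a complete Heyting algebra. The flat lattices of~\cite[Section~6]{oer} are in general not of this kind, and we do not address the relabeling conjecture stated for them in~\cite[Section~7.2]{oer}.

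\begin{thebibliography}{99}

\bibitem{oer}
R.~Overbeek, J.~Endrullis, and A.~Rosset.
Graph rewriting and relabeling with PBPO$^+$: A unifying theory for quasitoposes.
\emph{J. Log. Algebraic Methods Program.}, 133:100873, 2023. arXiv:2203.01032.

\bibitem{thesis}
R.~Overbeek.
\emph{A Unifying Theory for Graph Transformation}.
PhD thesis, Vrije Universiteit Amsterdam, 2024.

\bibitem{termination}
R.~Overbeek and J.~Endrullis.
Termination of graph transformation systems using weighted subgraph counting.
\emph{Log. Methods Comput. Sci.}, 20(4):12, 2024.

\bibitem{pbpo}
A.~Corradini, D.~Duval, R.~Echahed, F.~Prost, and L.~Ribeiro.
The PBPO graph transformation approach.
\emph{J. Log. Algebraic Methods Program.}, 103:213--231, 2019.

\bibitem{sqpo}
A.~Corradini, T.~Heindel, F.~Hermann, and B.~K\"onig.
Sesqui-pushout rewriting.
In \emph{Proc. ICGT}, LNCS 4178, pages 30--45. Springer, 2006.

\bibitem{agree}
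A.~Corradini, D.~Duval, R.~Echahed, F.~Prost, and L.~Ribeiro.
AGREE -- algebraic graph rewriting with controlled embedding.
In \emph{Proc. ICGT}, LNCS 9151, pages 35--51. Springer, 2015.

\bibitem{dpo}
H.~Ehrig, M.~Pfender, and H.~J. Schneider.
Graph-grammars: An algebraic approach.
In \emph{Proc. SWAT}, pages 167--180. IEEE, 1973.

\bibitem{spo}
M.~L\"owe.
Algebraic approach to single-pushout graph transformation.
\emph{Theor. Comput. Sci.}, 109:181--224, 1993.

\bibitem{jls}
P.~T. Johnstone, S.~Lack, and P.~Soboci\'nski.
Quasitoposes, quasiadhesive categories and Artin glueing.
In \emph{Proc. CALCO}, LNCS 4624, pages 312--326. Springer, 2007.

\bibitem{fuzzy}
A.~Rosset, R.~Overbeek, and J.~Endrullis.
Fuzzy presheaves are quasitoposes.
arXiv:2301.13067, 2023.

\bibitem{wyler}
O.~Wyler.
\emph{Lecture Notes on Topoi and Quasitopoi}.
World Scientific, 1991.

\bibitem{elephant}
P.~T. Johnstone.
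\emph{Sketches of an Elephant: A Topos Theory Compendium}, volume~1.
Oxford University Press, 2002.

\bibitem{bhk}
N.~Behr, R.~Harmer, and J.~Krivine.
Concurrency theorems for non-linear rewriting theories.
In \emph{Proc. ICGT}, LNCS 12741, pages 3--21. Springer, 2021.

\bibitem{dt}
R.~Dyckhoff and W.~Tholen.
Exponentiable morphisms, partial products and pullback complements.
\emph{J. Pure Appl. Algebra}, 49:103--116, 1987.

\bibitem{mantz}
F.~Mantz.
\emph{Coupled Transformations of Graph Structures applied to Model Migration}.
PhD thesis, University of Marburg, 2014.

\bibitem{relabel}
A.~Habel and D.~Plump.
Relabelling in graph transformation.
In \emph{Proc. ICGT}, LNCS 2505, pages 135--147. Springer, 2002.

\bibitem{hh}
J.~Hayman and T.~Heindel.
On pushouts of partial maps.
In \emph{Proc. ICGT}, LNCS 8571. Springer, 2014.

\bibitem{ls}
S.~Lack and P.~Soboci\'nski.
Adhesive and quasiadhesive categories.
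\emph{RAIRO Theor. Inform. Appl.}, 39(3):511--545, 2005.

\bibitem{toposadhesive}
S.~Lack and P.~Soboci\'nski.
Toposes are adhesive.
In \emph{Proc. ICGT}, LNCS 4178, pages 184--198. Springer, 2006.

\bibitem{materialization}
A.~Corradini, T.~Heindel, B.~K\"onig, D.~Nolte, and A.~Rensink.
Rewriting abstract structures: Materialization explained categorically.
In \emph{Proc. FoSSaCS}, LNCS 11425, pages 169--188. Springer, 2019.

\bibitem{heindel}
T.~Heindel.
Hereditary pushouts reconsidered.
In \emph{Proc. ICGT}, LNCS 6372, pages 250--265. Springer, 2010.

\bibitem{hmp}
A.~Habel, J.~M\"uller, and D.~Plump.
Double-pushout graph transformation revisited.
\emph{Math. Struct. Comput. Sci.}, 11(5):637--688, 2001.

\end{thebibliography}

\end{document}
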